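\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\qqbar}{Q\overline{Q}}
\newcommand{\KKbar}{K\overline{K}}
\newcommand{\nnbar}{n\overline{n}}
\newcommand{\ssbar}{s\overline{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf An Index for the Scalar Glueball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a combination $\nu(E)$ of scalar phase shifts which counts
glueballs and from which $\qqbar$, hybrid and four-quark multiplets
cancel. It is the only linear counting rule that does so with no error of
first order in $SU(3)_f$ breaking, and the absence of this error is exact
in QCD. For mixing of any strength with any number of multiplets, $\nu$ is
the sum of a glueball phase and a background. For one glueball the phase
fixes the glue content of every state without a decay model. The
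background comes only from second order $SU(3)_f$ breaking and OZI
violation. For degenerate pseudoscalars with any OZI-respecting $K$ matrix
it stays within $0.11$ of its threshold value. In the narrow-width scheme
of Amsler and Close, present masses limit the glue in $f_0(1500)$ to about
40\%. Existing data do not yet fix $\nu$ in the glueball region, and we
list the measurements that would.
\end{abstract}

\newpage

QCD without quarks has a scalar bound state near 1.7 GeV \cite{chen}.
After thirty years of study there is no agreement on where this state lies
in the observed spectrum, nor on which measurement would settle the matter
\cite{reviews}.

In this letter we give a test for the glueball which uses no model of
production or decay, does not assume weak mixing, and does not require the
other scalars to be classified first. We prove that it is the best
possible among linear counting rules. We do not claim that present data
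pass it.

Amsler and Close \cite{AC} argued from branching ratios that $f_0(1500)$
is not a $\qqbar$ state. They described it as a glueball mixed, to first
order, with one nonet. Three developments have limited this argument and
its successors.
\begin{enumerate}
\item
The ratio $\KKbar/\pi\pi$ for $f_0(1500)$ is now about 0.25 \cite{pdg},
above the limit that they used. Fits with different decay models put the
glueball mainly in $f_0(1500)$ \cite{kirk}, mainly in $f_0(1710)$
\cite{cheng}, or in many resonances with no extra state at all
\cite{bonn,KS}.
\item
Mixing may be strong. A one-flavour lattice calculation at a single
spacing gives a mixing energy of $231\pm14$ MeV, or about 400 MeV for a
three-flavour singlet \cite{gui}. This exceeds the spacing of the
candidates.
\item
Four-quark states \cite{jaffe} are a further alternative. Their flavour
wave functions include those of $\pi\pi$, $\KKbar$, $\eta\eta$ and
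$\eta\eta'$, so a superposition can imitate any pattern of these decays.
The customary count of surplus poles, or of bare $K$-matrix poles
\cite{anis}, presupposes nonets and omits the continuum.
\end{enumerate}

We therefore count states by means of the $S$ matrix. For mesonic states
with $J^P=0^+$ (of either $C$), isospin $I$ and strangeness $S$, define
\begin{equation}
N_{I,S}(E)=n_{I,S}(E)+\frac{1}{\pi}\Delta_{I,S}(E),\qquad
\Delta=\frac{1}{2i}\ln\det{\cal S}.
\label{N}
\end{equation}
Here $n$ is the number of bound isospin multiplets below $E$, ${\cal S}$
is the coupled-channel $S$ matrix, and $\Delta$ is continued from zero at
threshold. An isolated resonance adds one unit to $N$, whatever its
branching ratios. In a large box $N$ is the mean excess of levels over
the non-interacting count \cite{dashen}.

With $\zeta=e^{2\pi i/3}$, we weight each state by
$\Omega=\zeta^{2I_3}$. An isospin multiplet then has weight
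$w_I=\sum_{I_3}\zeta^{2I_3}$, which is $1,-1,0$ for $2I=0,1,2$ modulo 3.
The index is
\begin{equation}
\nu(E)\equiv\sum_{I,S}w_IN_{I,S}
=N_{0,0}-2N_{\frac12,1}+2N_{\frac32,1}-N_{2,0}+2N_{0,2}+\cdots ,
\label{nu}
\end{equation}
where the omitted sectors need at least three $\qqbar$ pairs. The first
four terms are the sectors reached in $\pi\pi$ and $K\pi$ $S$-wave
scattering. The fifth has no two-pseudoscalar channel, by Bose symmetry.
The poorly known $a_0$ spectrum does not enter.

The operator $\Omega$ is the flavour twist of ``$Z_3$-QCD'' \cite{z3}, and
such twists are known to produce large cancellations in partition
functions \cite{dunne}. This is the closest earlier work on the method. We
are not aware of a previous use of the twist as a glueball observable, nor
of the uniqueness result or the unitarity bound below.

To see what $\nu$ measures, take $n_G$ primitive glueballs together with a
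space $F$ of states containing one or two $\qqbar$ pairs and any amount of
glue. Thus $F$ holds quarkonia, hybrids, four-quark states and
(discretised) meson pairs. We allow any finite number of complete flavour
multiplets, and $N$ then simply counts levels. The Hamiltonian $H$
conserves isospin, strangeness and $C$. Besides the glueball mass matrix
$H_G$ it has three kinds of term:
\begin{enumerate}
\item
$H_0$, which contains all forces in $F$ that neither create nor annihilate
quarks, such as confinement, hyperfine forces and quark interchange.
\item
$V$, which changes the number of pairs. One part, $V_G$, connects the
glueballs to $F$ with arbitrary flavour dependence. The other, $V_F$,
connects one pair to two and causes ordinary meson decays.
\item
$A$, which annihilates and recreates a pair, as instanton forces do
\cite{inst}.
\end{enumerate}
The index has the following five properties.

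\medskip
(i) {\em Every multiplet of $H_0$ cancels from $\nu$ up to second order in
$SU(3)_f$ breaking. No other rule $\sum w(I,|S|)N_{I,S}$ on these sectors,
with $w(0,0)=1$, has this property.}

For equal quark masses $H_0$ is invariant under independent flavour
rotations of quarks and antiquarks. Its eigenstates therefore form nonets
and two-pair multiplets $(\alpha\beta)$, where $\alpha,\beta=\pm1$ give
the flavour symmetry of the two quarks and of the two antiquarks:
\[
(++)=1+8+27,\quad(--)=1+8,\quad(+-)=8+10,\quad(-+)=8+\overline{10}.
\]
Let each strange constituent add a mass $\delta$, which may depend on the
multiplet. Write
\begin{gather*}
a=w(1,0),\quad t=w(2,0),\quad k=w(\tfrac12,1),\\
l=w(\tfrac32,1),\quad p=w(0,2),\quad q=w(1,2).
\end{gather*}
A symmetric diquark is $(nn)_{I=1}$, $ns$ or $ss$, and an antisymmetric
one is $(nn)_{I=0}$ or $ns$. Coupling the isospins gives the total weight
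$W_\sigma$ of the members with $\sigma$ strange constituents:
\begin{center}
\begin{tabular}{c|ccccc}
$\sigma$ & 0 & 1 & 2 & 3 & 4\\ \hline
$\qqbar$ & $1+a$ & $2k$ & $1$ & & \\
$(--)$ & $1$ & $2k$ & $1+a$ & & \\
$(+-)$, $(-+)$ & $a$ & $2k+l$ & $1+a+p$ & $k$ & \\
$(++)$ & $1+a+t$ & $2k+2l$ & $1+a+2q$ & $2k$ & $1$
\end{tabular}
\end{center}
If levels are counted with a smooth function $f$, a multiplet contributes
$\sum W_\sigma f(e_0+\sigma\delta)$. This is $O(\delta^2)$ for all $f$ if
and only if $\sum W_\sigma=\sum\sigma W_\sigma=0$. The first row then
gives $k=-1$ and $a=0$, which also satisfy the second. The third gives
$l+p=2$ and $l+2p=3$, so $l=p=1$. The fourth gives $t+2l+2q=1$ and
$l+2q=1$, so $q=0$ and $t=-1$. These are the weights of eqn.~\ref{nu}.

With these weights the nonzero entries of each row are $\pm(1,-2,1)$, the
lower sign applying to $(+-)$ and $(-+)$. Each multiplet thus contributes
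\begin{equation}
\pm\,[f(e-\delta)-2f(e)+f(e+\delta)],
\label{second}
\end{equation}
with $e$ the middle level. This is at most $\delta^2\max|f''|$ in modulus.
For $\delta=140$ MeV and a step smoothed by a Gaussian of standard
deviation 250 MeV, it is below 0.08. By comparison, one nonet can
contribute 0.42 to the rule $N_{0,0}-2N_{1,0}$.

The result cannot be improved. By uniqueness, no rule also removes the
second order term. Nor can any rule cancel all three-pair multiplets:
three flavour-antisymmetric quarks with three flavour-antisymmetric
antiquarks form a lone singlet, just as a glueball does.

\medskip
(ii) {\em In full QCD, $\nu$ has no term of first order in the quark mass
differences at fixed $m_u+m_d+m_s$.}

This needs no constituent picture. Label a mesonic sector by its net quark
numbers, with $n_u+n_d+n_s=0$. Then
\begin{equation}
\nu=\sum\zeta^{\,n_u-n_d}N_{n_un_dn_s}(E;m_u,m_d,m_s).
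\end{equation}
Since $(n_u-n_d)-(n_d-n_s)=-3n_d$, the weight is unchanged by a cyclic
permutation of the flavours. Relabelling the flavours shows that $\nu$ is
a cyclically symmetric function of the three masses. Its three partial
derivatives are therefore equal at the symmetric point, and a variation
with $\sum\delta m_i=0$ vanishes. This holds wherever $\nu$, or its
average over energy, is differentiable in the masses. The same
stationarity is familiar for flavour-singlet quantities on the lattice
\cite{qcdsf}.

\medskip
(iii) {\em Mixing of any strength can displace the glueball's unit of
$\nu$ but cannot remove it. For one glueball, the displacement determines
the glue content of every state.}

Let $H_F$ be the block of $H$ acting in $F$, and $\nu_F$ its index. Only
the $I=S=0$ sector contains glueballs. There the eigenvalues of $H_F$
interlace those of $H$, by Cauchy's theorem, so
\begin{equation}
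\nu=\nu_G+\nu_F,\qquad 0\le\nu_G(E)\le n_G ,
\label{split}
\end{equation}
where $\nu_G$ is the difference of the two isoscalar level counts.
Subtracting the non-interacting levels, as in eqn.~\ref{N}, changes $\nu$
and $\nu_F$ equally.

Let $E_j$ and $w_j$ be the energies and weights of the isospin multiplets
of $H$. Evaluating $\Tr\Omega$ and $\Tr\Omega H$ in the unmixed basis
gives
\begin{equation}
\sum_jw_j=n_G,\qquad \sum_jw_jE_j=\Tr H_G+\Tr\Omega A .
\label{sum}
\end{equation}
Indeed $V$ is off-diagonal, and for additive strange masses $H_0$ drops
out because eqn.~\ref{second} vanishes for linear $f$. Both rules hold to
all orders in the mixing and in the hadron loops generated by $V_F$.

Now take one glueball $G_0$, of primitive mass $m$, and let
$v=\|V_G|G_0\rangle\|$ be its total mixing strength. The glue fractions
$Z_j=|\langle G_0|j\rangle|^2$ are given by the residues of its
propagator. By Cramer's rule in the $I=S=0$ sector,
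\begin{equation}
g(z)\equiv\sum_j\frac{Z_j}{E_j-z}=\frac{\det(H_F-z)}{\det(H-z)} .
\label{cramer}
\end{equation}
Hence $\ln g=-\int\ln(E-z)\,d\nu_G$. Put $u(E)=\nu_G(E)-\theta(E-m)$,
which vanishes outside a bounded interval, and integrate by parts:
\begin{equation}
g(z)=\frac{1}{m-z}\exp\int\frac{u(E)\,dE}{E-z}.
\label{omnes}
\end{equation}
So $\pi\nu_G$ is the phase of the glueball propagator. Mathematically
$\nu_G$ is Krein's spectral shift \cite{krein}. It is normally
unobservable, because the spectrum before mixing is unknown. In
eqn.~\ref{nu} the flavoured channels supply the required subtraction, up
to $\nu_F$.

The traces of $H-m$ and $(H-m)^2$ exceed those of $H_F-m$ and $(H_F-m)^2$
by $0$ and $2v^2$. Also $0\le u\le1$ below $m$ and $-1\le u\le0$ above it.
Integration by parts then gives
\begin{equation}
\int u\,dE=0,\qquad\int|E-m|\,|u|\,dE=v^2 .
\label{moments}
\end{equation}
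Thus $\nu_G$ fixes $m$, $v$ and, through eqn.~\ref{omnes}, all the $Z_j$.
The first equation says that $|u|$ has the same area $L$ on each side of
$m$. As $|u|\le1$, each side contributes at least $L^2/2$ to the second.
Therefore
\begin{equation}
\int_{-\infty}^m\nu_G\,dE=\int_m^\infty(1-\nu_G)\,dE\le v ,
\label{area}
\end{equation}
with equality for a single partner degenerate with $G_0$.

Above the last level that contains glue, $g<0$ and so $\nu_G=1$. A
glueball that is completely shared among a group of resonances and yet
adds no state, as proposed in ref.~\cite{KS}, therefore requires
$\nu_F=-1$ above that group. Glueball mixing alone cannot bring this
about.

When $H_F=H_0$ the subtraction is explicit. Multiplying eqn.~\ref{cramer}
by the corresponding ratios in the other sectors, each equal to one, and
using the weights $\pm(1,-2,1)$, we find
\begin{equation}
g(z)=\prod_j(E_j-z)^{-w_j}\prod_{\rm multiplets}
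\left[1-\frac{\delta^2}{(e-z)^2}\right]^{\pm1}.
\label{product}
\end{equation}
The first product contains only physical masses. At $z=E+i\Gamma$ each
bracket differs from one by at most $\delta^2/\Gamma^2$. This extends
three-state mass-matrix solutions such as that of ref.~\cite{BP} to any
number of $\qqbar$, hybrid and four-quark multiplets. It holds for any
glueball couplings, whether flavour blind or chirally suppressed.

\medskip
It remains to find what $V_F$ and $A$ add to the background $\nu_F$. This
matters because the scalars are broad. We work with equal quark masses,
the corrections being of second order by the argument in (ii).

\medskip
(iv) {\em OZI-allowed self-energies cancel from $\nu_F$, however large
they are. Only the OZI-violating crossed loop survives.}

Let $V_F$ create a flavour-singlet pair. It turns a meson with flavour
matrix $\phi$, where $\tr\phi^\dagger\phi=1$, into the tensor
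$\phi^i_j\delta^k_l$, of squared norm 3. The overlap of this tensor with
its image is 1 under exchange of the quarks, 1 under exchange of the
antiquarks, and $|\tr\phi|^2$ under both. Its projection on
$(\alpha\beta)$ therefore has squared norm
\begin{equation}
c_{\alpha\beta}=\tfrac14\left(3+\alpha+\beta+\alpha\beta|\tr\phi|^2\right),
\label{c}
\end{equation}
with $|\tr\phi|^2=3$ for the singlet and $0$ for the octet.

Let $h$ and $T_{\alpha\beta}$ be the non-flavour parts of $H_0$ for one
and two pairs, and $b_{\alpha\beta}$ that of $V_F$. Set $A=0$. Eliminating
the two-pair states gives the self-energy
$\sum c_{\alpha\beta}\Sigma_{\alpha\beta}$, where
$\Sigma_{\alpha\beta}=b^\dagger_{\alpha\beta}(T_{\alpha\beta}-z)^{-1}
b_{\alpha\beta}$. It also gives factors $\det(T_{\alpha\beta}-z)$, which
cancel between sectors by (i). A singlet has total weight $1$ and an octet
$-1$, so the levels $e_i$ of $H_F$ satisfy
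\begin{equation}
\prod_i(e_i-z)^{w_i}=\frac{\det(h-z-\Sigma_1)}{\det(h-z-\Sigma_8)},
\qquad
\Sigma_1-\Sigma_8=\tfrac34\sum_{\alpha\beta}\alpha\beta\,
\Sigma_{\alpha\beta}.
\label{loop}
\end{equation}
The alternating sum is the crossed loop. If it vanishes, then $\nu_F=0$
and $g(z)=\prod_j(E_j-z)^{-w_j}$ exactly. Its terms tend to cancel
\cite{lipkin}, but not reliably for scalars \cite{geiger}. We next bound
the part of it that unitarity enforces in the two-pseudoscalar channels.

\medskip
(v) {\em For a degenerate pseudoscalar nonet with any two-body $K$ matrix
that obeys the OZI rule, $\nu$ never moves by more than $0.11$ from its
threshold value.}

The OZI rule means that $K$ consists of single flavour traces. With Bose
symmetry, the general $S$-wave form for flavour matrices
$\phi_1\phi_2\to\phi_3\phi_4$ is
\begin{equation}
K=\frac{x(E)}{4}\tr\big(\{\phi_1,\phi_2\}\{\phi_3,\phi_4\}\big)
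+\frac{y(E)}{2}\tr\big(\phi_1\phi_3\phi_2\phi_4+\phi_1\phi_4\phi_2\phi_3\big),
\label{K}
\end{equation}
and ${\cal S}=(1+iK)(1-iK)^{-1}$. The real functions $x$ and $y$ include
phase space and are otherwise arbitrary. They can describe any number of
overlapping nonets, nonet exchanges and the leading chiral interaction.

The two-meson states span $(++)$ and $(--)$. The second term of
eqn.~\ref{K} interchanges quarks, and equals $\pm y$ on these multiplets.
The first passes through a $\qqbar$ flavour state, with the couplings of
eqn.~\ref{c}. In both the singlet and the octet, therefore,
\begin{equation}
K=\begin{pmatrix}y+xc_{++}&x\sqrt{c_{++}c_{--}}\\
x\sqrt{c_{++}c_{--}}&-y+xc_{--}\end{pmatrix},
\end{equation}
with $(c_{++},c_{--})=(2,1)$ and $(\frac54,\frac14)$ respectively. Since
$c_{++}-c_{--}=1$ in both cases,
\begin{equation}
\det(1+iK_1)=1+y^2+xy+3ix,\qquad
\det(1+iK_8)=1+y^2+xy+\tfrac32ix .
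\end{equation}
The phases of these determinants are $\Delta_1$ and $\Delta_8$, modulo
$\pi$. Hence, whatever $x$ and $y$ may be,
\begin{equation}
\tan\Delta_1=2\tan\Delta_8,\qquad\mbox{or}\qquad
\sin(\Delta_1-\Delta_8)=\tfrac13\sin(\Delta_1+\Delta_8).
\label{tan}
\end{equation}
The 27 has weight zero, and $\Delta_1-\Delta_8$ is continuous and starts
from zero. It follows that
\begin{equation}
|\nu(E)-\nu(E_{\rm th})|=\frac{|\Delta_1-\Delta_8|}{\pi}
\le\frac1\pi\arcsin\frac13<0.11 .
\label{bound}
\end{equation}
The bound is reached at $\tan\Delta_8=1/\sqrt2$. It does not grow with the
number of nonets or with their widths, whereas a glueball contributes a
full unit.

For $y=0$ we can also allow a heavy singlet pseudoscalar. The vertex
$\frac12\tr(\phi\{\phi_1,\phi_2\})$ equals $1/\sqrt3$ when $\phi_1$ is the
singlet and $\phi_2=\phi$. So $\frac13$ of the singlet strength 3, and
$\frac23$ of the octet strength $\frac32$, go into channels containing
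that meson. With phase space factors $\rho_{11}\le\rho_{81}\le\rho_{88}$,
\begin{equation}
r\equiv\frac{\tan\Delta_1}{\tan\Delta_8}
=\frac{16\rho_{88}+2\rho_{11}}{5\rho_{88}+4\rho_{81}},\qquad
1<r\le\frac{16}{5}.
\end{equation}
The factor $\frac13$ in eqn.~\ref{tan} becomes
$(r-1)/(r+1)\le\frac{11}{21}$, and the bound rises only to 0.18.

\medskip
Eqn.~\ref{bound} does not cover other decay channels, the dispersive part
of the crossed loop, or $A$. Some such limitation is unavoidable. A very
heavy glueball acts on light states just as an attractive $A$ does, so no
measurement over a finite range can fully separate the two. They do differ
in shape. An attractive $A$ among the isoscalar $\qqbar$ states raises no
level and lowers the sum of the levels by $|\Tr A|$. It thus adds to $\nu$
a non-negative {\bf bump} of exactly that area, whereas a glueball adds a
{\bf step}.

We now compare with experiment in three ways. Each treats resonances as
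discrete levels, as did ref.~\cite{AC}. The numbers are therefore
estimates, and their errors omit the effect of the widths.
\begin{enumerate}
\item
Below 1.85 GeV the established states \cite{pdg} are $f_0(500)$,
$f_0(980)$, $f_0(1370)$, $f_0(1500)$, $f_0(1710)$, $K_0^*(700)$ and
$K_0^*(1430)$, with no exotics. This gives $\nu\approx5-2\times2=1$. By
eqn.~\ref{sum}, no closed system of quarkonia, hybrids and four-quark
states yields this value, however they are mixed. The inputs are not
secure, however. The count is 0 without $f_0(1370)$, which ref.~\cite{jpac}
does not need but dispersive analysis finds \cite{pelaez}. It is 2 with
the extra $f_0(1770)$ of ref.~\cite{bonn}, and a further $K_0^*$ would
lower it by 2. Nor is it known whether the excess persists at higher mass.

\item
Suppose that the three upper $f_0$ states and $K_0^*(1430)$, with the
isovector, form a closed system. We use the pole masses $1450\pm10$ and
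$1769\pm8$ MeV \cite{jpac} and $1431\pm6$ MeV \cite{pdg}. For $f_0(1370)$
we use 1245 MeV from $\pi\pi\to\pi\pi$ or 1380 MeV from $\pi\pi\to\KKbar$
\cite{pelaez}. Eqn.~\ref{sum} gives
\begin{equation}
m+\Tr\Omega A\approx1.60\ \mbox{or}\ 1.74\ {\rm GeV}.
\end{equation}
Including the light scalars, at 457, 996 and 648 MeV \cite{light}, adds
0.16 GeV. The quenched glueball mass is $1.71\pm0.05\pm0.08$ GeV
\cite{chen}.

\item
The glue in $f_0(1500)$ can be bounded without assuming a closed system
and without using $f_0(1370)$. For one glueball, order the isoscalar
levels of $H$ and $H_F$ as $E_0\le e_1\le E_1\le e_2\le\cdots$. The
residue of eqn.~\ref{cramer} at a simple level is the standard identity
\cite{tao}
\begin{equation}
Z_j=\prod_{i\le j}\frac{E_j-e_i}{E_j-E_{i-1}}\;
\prod_{i>j}\frac{e_i-E_j}{E_i-E_j},
\end{equation}
in which every factor lies between 0 and 1. The $\KKbar$ suppression of
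ref.~\cite{AC} requires the unmixed $\ssbar$ level to lie above the mass
$M=E_j$ of $f_0(1500)$, so that $e_{j+1}\le E_{\ssbar}$. Keeping only the
factor $i=j+1$, and calling the next isoscalar mass $M'$, we obtain
\begin{equation}
Z[f_0(1500)]\le\frac{E_{\ssbar}-M}{M'-M}
=\frac{2m(K_0^*)-m(a_0)-M}{M'-M}.
\label{Z}
\end{equation}
The last form assumes an ideal, equally spaced nonet before mixing. We
take $m(a_0)=1290$ MeV, the lower end of the estimated pole range
\cite{pdg}, which gives the weakest bound. The right-hand side is then
$0.38\pm0.04$ for the masses of ref.~\cite{jpac}. It is $0.41\pm0.08$ for
those of ref.~\cite{bonn}, $1483\pm15$ and $1700\pm18$ MeV. The mixing
parameters of ref.~\cite{AC}, $\xi^2<0.2$ and $|\omega|<1.5$, imply
instead $Z=[1+\xi^2(2+\omega^2)]^{-1}>0.54$. Our limit is weaker than the
5\% fitted in ref.~\cite{KS}, but it needs no decay model and holds for
any mixing strength and any number of further multiplets.
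\end{enumerate}

A decisive test should use eqn.~\ref{N} directly, since the phase of
$\det{\cal S}$ on the real axis does not depend on which broad structures
are called resonances. It would be valuable (a) for coupled-channel
analyses, including $4\pi$, to publish this phase with its errors, (b) to
measure the $I=\frac12$ wave, including $K\eta'$, from 1.6 to 2.1 GeV, and
(c) to extend the exotic waves and limit the $C=-$ isoscalar contribution
over the same range. By eqn.~\ref{area}, the data may have to reach a
distance of order $v$ above the primitive glueball mass before the step is
complete.

The cleanest application may be on the lattice with three equal quark
masses. There the $SU(3)_f$ error vanishes and
$\nu=N_1-N_8+2N_{10}+\cdots$. The index can then be obtained from energy
levels alone, without interpreting overlaps with gluonic operators. A step
of one unit that persists above the quenched mass would be evidence for
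the scalar glueball even if no single resonance were mostly glue.

\end{document}
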